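# Multiplayer reachability and Büchi games need not have positional Nash equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finite, turn-based, deterministic game in which every player has a reachability objective and no positional strategy profile is a Nash equilibrium from the initial vertex. We also construct a Büchi game, hence a parity game with two priorities, that has no positional Nash equilibrium from any vertex. This answers questions of Main and of Alluwaym, Main and Schewe. For both objectives, deciding whether a positional equilibrium exists is NP-complete, even for a fixed number of players. Finally, we show that safety games and co-Büchi games need not have positional subgame-perfect equilibria.

## 1. Introduction

A strategy is *positional* if it uses neither memory nor randomisation. Positional strategies suffice in two-player zero-sum reachability, Büchi and parity games. The corresponding multiplayer question is whether such games always have a positional Nash equilibrium (NE). We show that they do not.

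### Previous results

Pure NE always exist in these games [6], and so do finite-memory subgame-perfect equilibria (SPE) [13]. Explicit memory bounds for NE appear in [5]. Main [12] showed that $n^2$ memory states suffice in $n$-player reachability games and $|V|+n^2+n$ in Büchi games. He left open whether memoryless NE always exist.

Positional NE exist when all targets are absorbing [10]. They also exist in games with terminal payoffs in which each player owns one vertex and all infinite plays form a single outcome [3].

Alluwaym, Main and Schewe [1] proved that memoryless *randomised* SPE exist for every combination of reachability, safety and 0-2 Muller objectives, a class that includes Büchi and co-Büchi objectives. They also showed that a game *mixing* reachability and safety objectives may have no positional SPE and no positional everywhere-NE (ENE), that is, no positional profile that is an NE from every vertex. Their paper ends by asking whether games with only reachability objectives, or only safety objectives, admit positional NE, ENE or SPE.

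The known turn-based games with no positional NE from a given vertex rely on chance moves [9, 11], on preferences with more than two levels [4, 8], or on Muller objectives that are not positionally determined [1]. None of these features is needed.

### New results

All games below are finite, turn-based and deterministic.

**Theorem 1.** There is a game in which every player has a reachability objective and which has no positional NE from its initial vertex. In particular, it has no positional ENE or SPE.

**Theorem 2.** There is a game with 162 players, all with Büchi objectives, which has no positional NE from any vertex.

**Theorem 3.** Deciding whether a reachability game has a positional NE from its initial vertex is NP-complete, and the same holds for Büchi games. Both problems are NP-hard for some fixed number of players.

**Theorem 4.** There is a six-player game with only safety objectives that has no positional ENE and no positional SPE. The same holds for co-Büchi objectives.

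Theorems 1 and 4 settle five of the six cases of the question in [1]. We do not settle the sixth, NE from one initial vertex in safety games. Theorems 1 and 2 settle the reachability and Büchi cases of the question in [12]. They show that the randomisation in [1] is necessary even for a single type of objective and the weakest of the three equilibrium notions. Theorem 3 puts no constraint on the payoffs, unlike the constrained existence problem studied in, for example, [2].

### Method

A *carousel* is a subgraph with three entries and a notion of regular behaviour from each entry, such that no positional profile is regular from two entries at once. In Section 3 we put an acyclic *selector* in front of two copies of any carousel. The selector prevents an equilibrium play from behaving regularly.

We use the selector twice. The first use produces *blocks*, which an equilibrium play can leave only by reacting to what happens in the next block. Three blocks in a cycle cannot all react consistently. They form a second carousel, in which every equilibrium play *must* behave regularly. A second selector then leaves no equilibrium at all.

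## 2. Conventions

An arena is a finite directed graph in which every vertex has an owner and at least one outgoing edge. We allow parallel edges and put objectives on edges. Subdividing every edge by a new vertex, owned by an arbitrary player, gives an equivalent game in the usual model with objectives on vertices.

A path *meets* a set of edges if it uses one of them, and otherwise *avoids* it. A player with target set $T$ wins a reachability game if the play meets $T$. She wins a Büchi game if it meets $T$ infinitely often.

A positional profile $\sigma$ chooses one outgoing edge at each vertex. It is an NE from $v_0$ if no player who loses the resulting play from $v_0$ can win by changing only her own strategy. It is an SPE if it is an NE after every history starting at $v_0$.

In Sections 3–6, **every vertex $v$ has exactly two outgoing edges and is owned by its own player**, also called $v$, whose target is $T_v$. To *flip* $v$ is to replace its chosen edge by the other one. Flips are the only deviations we use there.

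A *module* is a set of vertices together with their outgoing edges. Edges leaving the set are its *exits*. Given $\sigma$, the *run* $\rho(v)$ follows $\sigma$ from $v$ up to and including the first exit, or forever if it takes no exit.

If the module has a distinguished root $r$, we call $\rho=\rho(r)$ *the run of the module*. A vertex $v$ on $\rho$ is *stable* if either $\rho$ meets $T_v$, or the run of the module still avoids $T_v$ after $v$ is flipped.

## 3. Forks and selectors

### 3.1 Forks

A fork is a tree of players that chooses between two destinations. It lets us use conditions of the form "the run avoids at least one of these edge sets" as losing conditions.

Let $a\ne b$ be vertices, and let $\mathcal A,\mathcal B$ be finite families of edge sets, not both empty. The fork $F(a,\mathcal A;b,\mathcal B)$ is defined recursively. If $\mathcal A=\emptyset$, it is just the vertex $a$. If $\mathcal B=\emptyset$, it is just the vertex $b$.

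Otherwise, pick $A\in\mathcal A$ and $B\in\mathcal B$. Create a root $v$ with

- a *left* edge to a fresh copy of $F(a,\mathcal A\setminus\{A\};b,\mathcal B)$, and
- a *right* edge to a fresh copy of $F(a,\mathcal A;b,\mathcal B\setminus\{B\})$.

The vertices $a$ and $b$ are not copied. The target of $v$ is

$$
T_v=A\cup B\cup\{\text{edges of the left subtree ending in }b\}\cup\{\text{edges of the right subtree ending in }a\}.
$$

The fork has $\binom{|\mathcal A|+|\mathcal B|}{|\mathcal A|}-1$ new vertices.

**Lemma 5.** Let $F(a,\mathcal A;b,\mathcal B)$, with both families nonempty, be part of a module in which no run from $a$ or $b$ can enter the fork. Suppose that the run $\rho$ of the module passes through the root of the fork, and that all fork vertices on $\rho$ are stable.

If $\rho$ leaves the fork to $a$, avoids some member of $\mathcal A$, and avoids every member of $\mathcal B$, then $\rho(b)$ avoids some member of $\mathcal B$. The same holds with $(a,\mathcal A)$ and $(b,\mathcal B)$ exchanged.

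*Proof.* The construction is symmetric, so it suffices to prove the first statement. We use induction on $|\mathcal A|+|\mathcal B|$. Let $v,A,B$ be as in the definition, and let $A^*\in\mathcal A$ be avoided by $\rho$.

If $\rho$ goes right at $v$, then $\mathcal B\setminus\{B\}\neq\emptyset$, because $\rho$ leaves to $a$. Apply the induction hypothesis to the right subtree.

If $\rho$ goes left and $A^*\ne A$, apply it to the left subtree.

If $\rho$ goes left and $A^*=A$, then $\rho$ avoids $T_v$. By stability, the run obtained by flipping $v$ also avoids $T_v$. This run goes right, so it cannot leave the fork to $a$. It therefore ends with $\rho(b)$, and it avoids $B$. ∎

### 3.2 Selectors

Let $K$ be a module with three distinct *entries* $x_0,x_1,x_2$ and three nonempty families $\mathcal A_0,\mathcal A_1,\mathcal A_2$ of sets of edges of $K$. Under a given profile, call $x_i$ *regular* if $\rho(x_i)$ avoids some member of $\mathcal A_i$. Call $K$ a *carousel* if, under every positional profile, at most one entry is regular.

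Given a carousel $K$, we build a module $\mathrm{Sel}(K)$. Take $K$ and a disjoint copy $K'$, whose objects we mark with primes. Naming each fork after its root, add

$$
g=F(x_1,\mathcal A_1;\;x_2',\mathcal A_2').
$$

Let $D_1$ and $D_2$ be the sets of edges of $g$ that end in $x_1$ and in $x_2'$, respectively. Next add

$$
h=F\bigl(x_0,\mathcal A_0;\;g,\{A\cup D_1:A\in\mathcal A_2'\}\bigr),
$$

and let $D_0$ be the set of edges of $h$ that end in $x_0$. Put

$$
\mathcal C=\{A\cup D_1\cup D_2:A\in\mathcal A_0\}\;\cup\;\{A\cup D_0\cup D_2:A\in\mathcal A_1\}.
$$

Thus $\rho(h)$ avoids a member of $\mathcal C$ exactly when it enters $K$ at $x_0$ or $x_1$ and that entry is regular.

Define $g',h',\mathcal C'$ in the same way, with $K$ and $K'$ exchanged. The root of $\mathrm{Sel}(K)$ is

$$
r=F(h,\mathcal C;\;h',\mathcal C').
$$

The five forks are connected as follows.

```
              r
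          /       \
        h           h'
       / \         / \
     x0   g      x0'  g'
         / \         / \
       x1   x2'    x1'  x2
```

Their vertices are the *selector vertices*. The exits of $\mathrm{Sel}(K)$ are those of $K$ and $K'$.

**Lemma 6.** If all selector vertices on the run $\rho$ of $\mathrm{Sel}(K)$ are stable, then the entry at which $\rho$ enters $K\cup K'$ is not regular.

*Proof.* Suppose that this entry is regular. By symmetry, assume that $\rho$ passes through $h$.

*Case 1: the entry is $x_2'$.* Then $\rho$ avoids $D_1$, all edges of $K$, and some member of $\mathcal A_2'$. Lemma 5 applied to $g$ shows that $x_1$ is regular. Applied to $h$, it shows that $x_0$ is regular. This is impossible in a carousel.

*Case 2: the entry is $x_0$ or $x_1$.* Then $\rho$ avoids all edges of $K'$, $g'$ and $h'$.

We first show that $x_2'$ is regular. If the entry is $x_1$, this follows from Lemma 5 applied to $g$. If it is $x_0$, then $\rho$ also avoids $D_1$. Lemma 5 applied to $h$ then shows that $\rho(g)$ avoids $D_1$ and some member of $\mathcal A_2'$. So $\rho(g)$ enters $K'$ at $x_2'$, and this entry is regular.

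Now $\rho$ avoids some member of $\mathcal C$ and every member of $\mathcal C'$. By Lemma 5 applied to $r$, the run $\rho(h')$ avoids some member of $\mathcal C'$. Hence $x_0'$ or $x_1'$ is regular as well, which is impossible. ∎

## 4. Rings and blocks

### 4.1 The ring

A *ring* has six *cells*, indexed by $n\in\mathbb Z_6$. Cell $n$ consists of the six vertices

$$
(n,c,q),\qquad c\in\{0,1\},\quad q\in\mathbb Z_6,\quad q\equiv n \pmod 2,
$$

in any fixed linear order. Let $y_n$ be the first of them. The vertex $(n,c,q)$ has two edges:

- a *step edge*, of *colour* $c$, to $y_{n+1}$;
- a *forward edge* to the next vertex of cell $n$. For the last vertex of the cell, this edge is instead an exit of the ring, denoted $z_n$.

Let $S_n$ be the set of step edges of cell $n$. The entries are $x_i=y_{2i}$ for $i=0,1,2$.

The run from $x_i$ visits cells $2i,2i+1,\dots$ in order. Exactly one of the following happens:

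- it exits *early*, at one of the cells $2i,\dots,2i+3$;
- it exits *late*, at cell $2i+4$ or $2i+5$;
- it is *trapped*, and forever repeats a cycle through $x_i$ that contains one step edge of every cell.

Let $\mathcal A_i$ have the single member $\{z_{2i},\dots,z_{2i+3}\}\cup S_{2i+5}$. Then $x_i$ is regular exactly when its run exits late.

A run that exits late passes through all three entries. The runs from the three entries then share the same exit, and that exit is late for only one of them. **Hence the ring is a carousel.**

### 4.2 Blocks

A *block* is a copy of $\mathrm{Sel}(\text{ring})$. It has $2\cdot36+4+5=81$ vertices. Its run enters one of its two rings, and we call the run early, late or trapped accordingly.

For a block $\Delta$, define the following edge sets, each taken over both of its rings:

- $S_q(\Delta)$ consists of the step edges of cell $q$;
- $Z(\Delta)$ consists of all exits;
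- $B_q(\Delta)$ consists of $S_q(\Delta)$ and the exits of all cells other than $q$.

A trapped run meets every $S_q(\Delta)$. Therefore

$$
\text{the run of }\Delta\text{ avoids }B_q(\Delta)\iff\text{it exits at cell }q. \tag{1}
$$

In our games, each block $\Gamma$ has a *successor* block $\Delta\neq\Gamma$ and a *shift* $s\in\{0,1\}$. All exits of $\Gamma$ lead to the root of $\Delta$. The selector vertices of $\Gamma$ already have targets. For a vertex $v=(n,c,q)$ in a ring $R$ of $\Gamma$, the target $T_v$ is the union of:

- **(T1)** the step edges of the vertices after $v$ in its cell;
- **(T2)** the step edges of colour $1-c$ in cell $n+2$ of $R$;
- **(T3)** the exits $z_{n+1}$ and $z_{n+2}$ of $R$;
- **(T4)** the set $B_{q+s}(\Delta)$;
- **(T5)** all edges of the other ring of $\Gamma$.

The next two lemmas hold for every positional profile.

**Lemma 7.** Suppose that the run of $\Gamma$ exits early at cell $n$, and that the run of $\Delta$ exits at a cell $m\equiv n+s\pmod 2$. Then there is a ring vertex $v$ on the run of $\Gamma$ such that both runs avoid $T_v$, but flipping $v$ makes the run of $\Gamma$ meet $T_v$.

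*Proof.* Put $q=m-s$ and $u_c=(n,c,q)$ for $c=0,1$, in the ring used by the run of $\Gamma$. This run traverses all of cell $n$ by forward edges, so it contains $u_0$ and $u_1$.

For both vertices, the run of $\Gamma$ avoids (T1), (T3) and (T5). It avoids (T2) because a run that exits early at cell $n$ does not visit cell $n+2$. The run of $\Delta$ avoids (T4) by (1). So both runs avoid both targets.

Flipping either vertex sends the run to $y_{n+1}$. Its course through cells $n+1$ and $n+2$ does not depend on which vertex was flipped. If it exits at one of these cells, it meets (T3) for both vertices. Otherwise it takes a step edge of some colour $d$ in cell $n+2$, and so meets (T2) for $u_{1-d}$. ∎

**Lemma 8.** Suppose that the chosen edges form a cycle $C$ inside a ring. For each $p\in\{0,1\}$ there is a vertex $v=(n,c,q)$ on $C$ such that $q\equiv p\pmod 2$, the vertex $v$ chooses its step edge, and $C$ avoids $T_v$.

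*Proof.* The cycle contains exactly one step edge of each cell $n$. Let $c_n$ be its colour. Two of $c_p,c_{p+2},c_{p+4}$ are equal, so $c_n=c_{n+2}$ for some $n\equiv p\pmod 2$. Let $v$ be the vertex at which $C$ leaves cell $n$.

The cycle avoids (T1) by the choice of $v$, and (T2) because $c_{n+2}=c_n$. It avoids (T3)–(T5) because it stays in one ring. ∎

## 5. Reachability: proof of Theorem 1

A *wheel* consists of three blocks $\Gamma_i$, $i\in\mathbb Z_3$, where $\Gamma_i$ has successor $\Gamma_{i+1}$ and shift $0$. As a module, the wheel has no exits. Its entries are the roots $r_i$ of the three blocks, with the families

$$
\mathcal W_i=\bigl\{\,S_p(\Gamma_i)\cup S_q(\Gamma_{i+1})\cup Z(\Gamma_{i+2})\;:\;p,q\in\{1,3\}\,\bigr\}.
$$

If $r_i$ is regular, then the runs of $\Gamma_i$ and $\Gamma_{i+1}$ exit and the run of $\Gamma_{i+2}$ is trapped. This can hold for at most one $i$. **Hence the wheel is a carousel.**

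Let $G=\mathrm{Sel}(\text{wheel})$, with its root as the initial vertex and all targets read as reachability objectives. It has $6\cdot81+4\cdot69+12869=13631$ vertices.

Suppose that $\sigma$ is a positional NE of $G$, with outcome $\pi$. The play $\pi$ enters one of the two wheels, say at $r_i$, and stays in that wheel. A block can be entered only at its root. So the edges that $\pi$ uses in a visited block are exactly the edges of that block's run. We show that $r_i$ is regular.

**Step 1. The run of a visited block does not exit late.**

The target of each selector vertex of the block lies inside the block. If such a vertex on the run were unstable, its owner would lose $\pi$ and would win by flipping. So all these vertices are stable, and Lemma 6 applies.

**Step 2. If $\pi$ is trapped in a block $\Gamma$, then $\pi$ also visits its successor $\Delta$.**

Suppose that it does not. Fix $p\in\{0,1\}$ and let $v=(n,c,q)$ be given by Lemma 8 for the cycle of $\pi$. Since $\Delta$ is not visited, $\pi$ avoids $T_v$. The play obtained by flipping $v$ must therefore avoid $T_v$ too.

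That play takes the forward edge at $v$. It avoids (T1), so it continues forward to the exit $z_n$ and enters $\Delta$. It avoids (T4), so by (1) the run of $\Delta$ exits at cell $q$, which has parity $p$.

The run of $\Delta$ is not affected by the flip. Its exit cell would thus have to be both even and odd, a contradiction.

**Step 3. The runs of the three blocks do not all exit.**

Otherwise $\pi$ visits all three blocks. By Step 1 their runs exit early, say at cells $n_0,n_1,n_2$. Two of these have the same parity, so $n_{j+1}\equiv n_j\pmod 2$ for some $j\in\mathbb Z_3$.

Apply Lemma 7 to $\Gamma_j$. The resulting vertex $v$ has its target inside $\Gamma_j\cup\Gamma_{j+1}$. So its owner loses $\pi$ and wins by flipping, a contradiction.

**Step 4. The entry $r_i$ is regular.**

If $\pi$ were trapped in $\Gamma_i$, it would never visit $\Gamma_{i+1}$. If it were trapped in $\Gamma_{i+1}$, it would never visit $\Gamma_{i+2}$. By Steps 1 and 2, both of these runs therefore exit early. By Step 3, the run of $\Gamma_{i+2}$ is trapped.

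A run that enters a ring at $x_j$ and exits early uses step edges only in cells $2j$, $2j+1$ and $2j+2$. Only one of these cells is odd, so the run avoids $S_1$ or $S_3$. Hence the run of the wheel from $r_i$ avoids a member of $\mathcal W_i$.

Finally, $\pi$ is the run of the module $G$. Since $\sigma$ is an NE, every vertex of the outer selector on $\pi$ is stable. By Lemma 6, $r_i$ is not regular. This contradicts Step 4. ∎

## 6. Büchi objectives: proof of Theorem 2

Let $H$ consist of two blocks $\Gamma_0$ and $\Gamma_1$, each the successor of the other, with shifts $0$ and $1$ respectively. Read all targets as Büchi objectives. There are 162 vertices.

Suppose that $\sigma$ is a positional NE from some vertex, and let $C$ be the cycle that its outcome eventually repeats. Then there is no vertex $v$ on $C$ such that $C$ avoids $T_v$ and flipping $v$ makes the play from $v$ meet $T_v$ infinitely often.

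The selectors are acyclic. So $C$ either lies inside one ring or consists of the runs of both blocks.

**Case 1: $C$ lies in a ring $R$.** Let $\Gamma$ be the block containing $R$, with successor $\Delta$ and shift $s$. Choose $p\in\{0,1\}$ such that the run of $\Delta$ does not exit at a cell of parity $p+s$. Let $v=(n,c,q)$ be given by Lemma 8. Then $C$ avoids $T_v$, and by (1) the run of $\Delta$ meets $B_{q+s}(\Delta)\subseteq T_v$.

Flip $v$. If a later vertex of its cell chooses a step edge, then the new cycle through $v$ contains an edge of (T1).

Otherwise the play leaves $R$ by $z_n$, and $R$ no longer contains a cycle of chosen edges. There are three possibilities.

- The run of $\Delta$ is trapped. Then its cycle meets $S_{q+s}(\Delta)\subseteq T_v$.
- The run of $\Delta$ exits and the new run of $\Gamma$ is trapped. It must be trapped in the other ring of $\Gamma$, so its cycle meets (T5).
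- Both runs exit. Then the run of $\Delta$, which meets $T_v$, is repeated forever.

In every case $v$ wins by flipping, a contradiction.

**Case 2: $C$ consists of the runs of both blocks.** We first prove a claim. Let $v$ lie on the run of a block $\Gamma$. If flipping $v$ makes this run meet $T_v$, then the new play meets $T_v$ infinitely often.

If the new run exits, it is repeated forever, because the run of the other block still exits. Suppose instead that it is trapped. Its cycle then contains all its ring edges, including a step edge of every cell of the ring it enters.

- If $v$ is a ring vertex, all edges of $T_v$ inside $\Gamma$ are ring edges. So the cycle meets $T_v$.
- If $v$ is a selector vertex, then $T_v$ contains a whole set $S_n$ from each of the two rings, by the definitions of the five forks. Again the cycle meets $T_v$.

This proves the claim. It follows that all selector vertices on both runs are stable. By Lemma 6, both runs exit early, say at cells $n_0$ and $n_1$.

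If $n_0\equiv n_1\pmod 2$, Lemma 7 applies to $\Gamma_0$, which has shift $0$. Otherwise it applies to $\Gamma_1$, which has shift $1$. Together with the claim, it gives a losing player who wins by flipping, a contradiction. ∎

## 7. Complexity: proof of Theorem 3

For membership in NP, guess a positional profile. For each losing player, fix the choices of all other players. Then test whether a target edge (for reachability) or a cycle through a target edge (for Büchi) is reachable.

For hardness we attach an equilibrium-free game to a hard instance, a device used by Ummels and Wojtczak [14]. We reduce from the following problem, which is NP-complete [7]: given a digraph $D$ and distinct vertices $s_1,t_1,s_2,t_2$, are there vertex-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$?

Add to $D$ a new edge $e$ from $t_1$ to $s_2$, an edge from $s_1$ to $t_2$, and a loop at every vertex. The disjoint paths exist if and only if the new graph has a simple path from $s_1$ to $t_2$ through $e$.

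Let $J=G$ in the reachability case and $J=H$ in the Büchi case, with any vertex of $H$ as its initial vertex. Add $J$, a new vertex $w$, and three edges:

- an edge $f$ from $t_2$ to $w$;
- an edge from $w$ to $s_1$;
- an edge from $w$ to the initial vertex of $J$.

A new player $P$ owns the vertices of $D$ and has target $\{f\}\cup E(J)$. A new player $Q$ owns $w$ and has target $\{e\}\cup E(J)$. The players of $J$ keep their vertices and targets. The initial vertex is $s_1$. The number of players does not depend on $D$.

Suppose that the simple path exists. Close it to a cycle through $w$, and take a positional profile that follows this cycle. Both $P$ and $Q$ win, and no other player ever moves. So the profile is an NE.

Conversely, take a positional NE. Its outcome cannot enter $J$, since it would then induce a positional NE of $J$. Player $P$ can guarantee a win by always heading for $w$, so the outcome uses $f$. It is therefore a simple cycle through $s_1$, $t_2$ and $w$. Player $Q$ could win by entering $J$, so she must already be winning. Hence the cycle contains $e$, and the required path exists. ∎

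## 8. Safety and co-Büchi objectives: proof of Theorem 4

We use the hexagonal arena of [1], with different objectives. Its vertices are $\mathbb Z_6$, each owned by its own player, and its edges are $v\to v\pm1$.

For even $v$, the *bad* edges are those not incident with $v$. For odd $v$, they are those entering $v$. A player wins if the play uses none of her bad edges (safety), or uses them only finitely often (co-Büchi).

Write a positional profile as a map $\sigma$ with $\sigma(v)=v\pm1$. Under either objective, the play from $v$ is winning for its owner exactly as follows:

- for even $v$, when $\sigma(\sigma(v))=v$;
- for odd $v$, when $v$ lies on no cycle of $\sigma$.

Suppose that $\sigma$ is an ENE. Since an even vertex may point to either neighbour, we have:

**(E)** If a neighbour of an even vertex $u$ points to $u$, then $\sigma(\sigma(u))=u$.

Call an odd vertex $v$ *caught* if $\sigma(\sigma(v))=v$. We claim that both neighbours of a caught vertex point to it.

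Suppose not. By reflection we may assume that $\sigma(v)=v+1$, $\sigma(v+1)=v$ and $\sigma(v-1)=v-2$. Switching to $v-1$ must not help $v$, so the play from $v-1$ returns to $v$. This forces $\sigma(w)=w-1$ for all $w\ne v$. But then the even vertex $v+3$ violates (E). The claim follows.

Any two odd vertices have a common neighbour, so at most one odd vertex is caught. For every odd $v$, applying (E) to $u=\sigma(v)$ shows that $\sigma(u)$ is caught and points to $u$. Hence all three odd vertices point to the same even vertex. This is impossible, because that vertex has only two neighbours. So there is no positional ENE.

Finally, add an initial vertex, owned by any of the six players, with an edge to each vertex of the hexagon. These new edges are bad for nobody. A positional SPE of the extended game would restrict to a positional ENE of the hexagon. ∎

## 9. Remaining questions

We do not know whether safety games or co-Büchi games always have a positional NE from a single initial vertex. Our construction rewards a player for a detour that later rejoins the play, and this has no direct counterpart for those objectives. We have also not tried to minimise the number of players in Theorems 1–3.
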